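\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\sO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
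\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\len}{length}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Derived equivalences of noncommutative rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rains attached a family of noncommutative deformations to each rational surface with a smooth anticanonical curve. He found three kinds of derived equivalences between them: Morita equivalences, reflection functors in $-2$-curves, and, when $K^2=0$, equivalences indexed by $\SL_2(\Z)$. He proved that these and the shift generate all derived equivalences if the surface has no $-2$-curves, or if the deformation parameter has infinite order and the $-2$-curves generate a finite root system. We prove this for every surface in the family, in every characteristic. In particular, derived equivalent surfaces with $K^2\ne0$ are Morita equivalent. The main step is to show that any exceptional object whose restriction to the anticanonical curve is a point can be carried by reflection functors to a sheaf on a $-1$-curve.
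\end{abstract}

\tableofcontents

\section{Introduction}

The derived category of a del Pezzo surface has, apart from the shift, no more symmetry than its category of sheaves \cite{BO}. Blowing up further points of an anticanonical curve can change this in two ways. A $-2$-curve supports spherical objects, and so gives rise to twist functors \cite{ST}, while an elliptic fibration gives rise to Fourier--Mukai transforms along its fibers.

In \cite{R}, Rains showed that both phenomena survive noncommutative deformation. Given a smooth genus 1 curve $C$, data $\rho$ describing an $m$-fold blowup of $F_1$ in points of $C$, and a point $q\in\Pic^0(C)$, he constructed a noncommutative surface $X_{\rho;q;C}$ with $K^2=8-m$, commutative when $q$ is trivial. He classified the Morita equivalences between these surfaces. He attached twist functors, called reflection functors, to their $-2$-curves. For $m=8$ he also constructed a derived equivalence for each element of $\SL_2(\Z)$.

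It is natural to ask whether this list is complete. The answer given in \cite[Thm.~12.20]{R} is affirmative, provided that there are no $-2$-curves, or that $q$ has infinite order and the $-2$-curves generate a finite root system. Both restrictions are used in the proof, which removes unwanted cohomology sheaves by reflecting along a reduced word and terminates because the Weyl group is finite. Rains gives an example in which the procedure fails to terminate for an infinite root system, but suggests that the theorem should remain true. When $q$ has finite order, even a single $-2$-curve carries infinitely many spherical sheaves. The later works \cite{R2,R3} allow singular anticanonical curves, but we know of no weakening of the hypothesis.

We show here that the hypothesis can be dropped entirely (Theorem \ref{thm:main}). For all $\rho$, $q$ and $C$, every derived equivalence is a composition of a shift, reflection functors, a Morita equivalence and, if $m=8$, one of the $\SL_2(\Z)$ equivalences. One consequence is that the derived category determines the abelian category whenever $m\ne8$; for $m>8$, this was proved in \cite{R} only under the above hypothesis. As in \cite{R}, everything reduces to a statement about one object. If $E$ is exceptional and restricts on $C$ to the structure sheaf of a point, then reflection functors carry $E$ to a sheaf on a $-1$-curve (Theorem \ref{thm:exc}).

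Results of this shape have a history in the commutative setting. Ishii and Uehara \cite{IU} treated chains of $-2$-curves by induction on the total size of the cohomology sheaves; see also \cite{BP,IOU}. In categories of finite Dynkin type, one can instead shrink the range of degrees or phases, as in \cite{BDL,HW}. On a K3 surface of Picard rank one, Bayer and Bridgeland \cite{BB} simplify an object by moving a stability condition. We use all three ideas.

Let $D$ be the sum, without signs, of the Chern classes of the cohomology sheaves of $E$. Rather than induct on $D$, we induct on the positive part of a Zariski decomposition $D=P+N$. The negative part $N$ is supported on a Dynkin configuration, and if some product of reflections in that configuration makes $N$ ineffective, then $P$ decreases. The real work is to show that otherwise $P^2\le-1$, which forces $E$ to be of the desired form.

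For this we attach a number $\delta(X,Y)$ to a pair of filtered modules over the Ext algebra of the configuration. Exceptionality bounds $\delta(E,E)$ above by $-P^2-1$, so we need $\delta(E,E)\ge0$. The function $\delta(\,\cdot\,,E)$ is subadditive in extensions. If it took a negative value, we could choose an object nearly minimizing the ratio of $\delta$ to a suitable size. No self-extension can simplify such an object by much, and by duality it must have so many endomorphisms that it splits almost completely. The finite type argument then applies to the pieces. The categories in which this takes place are modelled on framed quivers \cite{Na} and on cluster categories \cite{Am}; compare also \cite{KS}. When $q$ has finite order, the sheaves on a Dynkin configuration form a category of affine type. We return to finite type by minimizing a mass in the sense of Bridgeland \cite{Br}, and this is why our filtrations carry real weights.

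The paper is organized as follows. Section 2 introduces the category of framed complexes, and Section 3 defines $\delta$ and proves the upper bound. Section 4 proves the splitting result and deduces the lower bound. These three sections make no reference to surfaces. Section 5 applies them to exceptional objects, and Section 6 to derived equivalences.

\bigskip

{\bf Further directions}

We obtain generators but not relations. In particular, we do not address the question in \cite{R} of whether the relevant braid groups act faithfully. It would also be of interest to allow singular anticanonical curves, where components of the curve itself can have canonical degree $0$.

\bigskip

{\bf Notation}

The ground field $\Bbbk$ is algebraically closed, of any characteristic. Triangulated categories come with dg or $A_\infty$ enhancements, in which cones, fibers and filtrations are taken; see \cite[Ch.~I]{Se} for minimal models and twisted complexes. The factors of a filtration are listed starting from the subobject. We write $\Hom^d(X,Y)=\Hom(X,Y[d])$. Given a $t$-structure, $H^k(X)$ denotes cohomology and $H(X)=\bigoplus_kH^k(X)$. For a spherical object $S$, the reflection functor $R_S$ takes $X$ to the cone of $\Hom^*(S,X)\otimes S\to X$. References to \cite{R} are to the version of July 2019.

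\section{Framed complexes}

Let $\cD$ be a triangulated category with a bounded $t$-structure, such that $\Hom^d$ between objects of the heart is finite-dimensional and vanishes for $d>2$. Let $S_j$, $j\in J$, be finitely many nonisomorphic simple objects of the heart with $\Hom^*(S_j,S_j)=\Bbbk\oplus\Bbbk[-2]$, and put $S=\bigoplus_jS_j$. Objects of the triangulated subcategory they generate will be called {\em small}. We make two assumptions.
\begin{itemize}
\item There is an isomorphism $\Hom(U,X)^*\cong\Hom^2(X,U)$, natural in small $U$ and arbitrary $X$.
\item The form $(\alpha_i,\alpha_j)=\chi(S_i,S_j)$ on $\bigoplus_j\Z\alpha_j$ is positive definite.
\end{itemize}
The $\alpha_j$ are then the simple roots of a finite simply laced root system, with simple reflections $s_j$ and fundamental weights $\varpi_j$. Each object $X$ determines a vector $N(X)$ by $(N(X),\alpha_j)=\chi(S_j,X)$. We write $N\ge0$ if $N$ is a nonnegative combination of the $\alpha_j$. The functors $R_j=R_{S_j}$ are equivalences satisfying the braid relations \cite{ST}, with $R_jS_j=S_j[-1]$ and $N(R_jX)=s_jN(X)$. They generate a group $B$, which acts trivially modulo small objects.

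\begin{lem}\label{lem:bound}
Small objects of the heart whose socle has length at most $n$ have bounded length. The same holds with the top in place of the socle.
\end{lem}

\begin{proof}
For such an object, $\chi(U,U)\le2\dim\End(U)\le2n\len(U)$, and the left side is positive definite.
\end{proof}

Each object $A$ of the heart therefore has a largest small quotient and a largest small subobject. Removing first the one and then the other leaves the {\em core} of $A$, which has no small subobjects or quotients. By duality, $\Hom^d(S,\,\cdot\,)$ vanishes on a core for $d\ne1$.

Let $\mathbb A$ be a strictly unital minimal model of $R\Hom(S,S)$, and let $\Mod$ be the derived category of $\mathbb A$-modules with finite-dimensional total cohomology. The functor $\Gamma=R\Hom(S,\,\cdot\,):\cD\to\Mod$ identifies small objects with perfect modules, which we also call small. The cohomology of a module $Y$ is $\Hom^*(S,Y)$.

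Duality holds in $\Mod$ as well. Indeed, $Y\mapsto\Hom(U,Y)^*$ is represented by the image $\nu U$ of $U$ under the Nakayama functor. The trace $\Hom^2(U,U)\to\Bbbk$ is thus a map $U[2]\to\nu U$, and duality in $\cD$ says that it is an isomorphism on cohomology. It follows that $\Gamma$ is bijective on maps to or from small objects, and commutes with $B$.

Since $\mathbb A$ is semisimple in degree $0$ and vanishes in negative degrees, the reduced bar resolution shows:
\begin{equation}\label{eq:upper}
\text{if $X$ has cohomology in degrees $\ge p$ and $Y$ in degrees $\le p'$, then }\Hom^{>p'-p}(X,Y)=0.
\end{equation}
Let $F_j$ be the one-dimensional module at $j$, placed in degree $1$, and call a direct sum of $F_j$'s a {\em block}. The blocks are the modules with cohomology only in degree $1$, so $\Gamma$ takes cores to blocks.

Take a strictly unital minimal model of the full subcategory on the $S_j$ and $F_j$, and delete all morphisms between $F$'s other than scalars. Apart from scalars, the remaining morphisms have positive degree. Any $A_\infty$ product of such morphisms has degree at least $2$, and by \eqref{eq:upper} there is nothing of positive degree between the $F$'s. We have thus defined an $A_\infty$ subcategory. Let $\cW$ be its category of twisted complexes, the {\em framed complexes}.

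This category has a bounded $t$-structure whose heart has finite length, with simple objects $S_j$ and $F_j$. The tautological functor $\cW\to\Mod$, again denoted $\Gamma$, is bijective on maps to or from small objects. So $\cW$ satisfies our assumptions on $\cD$. In addition, $\Hom^2(A,F_j)=0$ for every $A$ in its heart.

Killing all morphisms of positive degree gives an exact functor from the heart of $\cW$ to vector spaces, taking length to dimension. Let $V_j(A)$ be the part of this space coming from $F_j$, and put $V(A)=\bigoplus_jV_j(A)$. We will need the following terms, for $X\in\cW$.
\begin{itemize}
\item The number of small composition factors of $H(X)$ is $\ell(X)$, the multiplicity of $F_j$ is $v_j(X)$, and $v(X)=\sum_jv_j(X)$.
\item The {\em size} of $X$ is $|X|=\ell(X)+\sum_jv_j(X)(\varpi_j,\varpi)$, where $\varpi=\sum_j\varpi_j$. Since $(\varpi_j,\varpi)\ge1/2$, we have $\len H(X)\le2|X|$.
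\item $X$ is {\em reduced} if the core of $H(X)$ has no small composition factors, and so is a direct sum of $F_j$'s. This is automatic if $v(X)=1$.
\item A morphism is {\em null} if it induces zero on $V(H(\,\cdot\,))$. An extension $X_1\to X\to X_2$ is {\em framed} if its connecting map is null.
\end{itemize}

\begin{lem}\label{lem:hull}
In the heart of $\cW$ there is an object $F_j^*\supset F_j$ with small quotient, such that $\Hom^d(S,F_j^*)=0$ for $d\ne2$. For every $n\in\Z$, each block is an iterated extension in $\Mod$ of small objects and the $n$-th shift of one block.
\end{lem}

\begin{proof}
If $A$ has no small subobjects, neither does the middle term of a nonsplit extension $A\to A'\to S_i$. Starting from $F_j$, form such extensions as long as possible. The quotient by $F_j$ has simple socle, since $\Hom^1(S,F_j)=\Bbbk$, so the process stops by Lemma \ref{lem:bound}. This gives $F_j^*$. As $\Gamma F_j^*[1]$ is a block, we obtain the second claim for $n=-1$. The dual construction gives $n=1$, and we may iterate.
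\end{proof}

Call two filtrations of an object {\em equivalent} if they agree in the quotient category by the small objects, ignoring zero factors.

\begin{lem}\label{lem:model}
{\rm(1)} Let $Y\in\Mod$ be filtered with factors $Y_1,\dots,Y_n$, each an iterated extension of small objects and one shifted block, and let $k_1<\dots<k_n$ be any integers. Then $Y\cong\Gamma X$ for a reduced $X\in\cW$ whose filtration by truncations is equivalent to the given one, with $Y_a$ corresponding to $H^{k_a}(X)[-k_a]$.

{\rm(2)} For any $X\in\cW$ there is a reduced $X^\red$ with $\Gamma X^\red\cong\Gamma X$, compatibly with truncations, and $|X^\red|=|X|-2\ell(\text{\rm core of }H(X))$.
\end{lem}

\begin{proof}
(1) By Lemma \ref{lem:hull}, we can refine the filtration so that $Y_a$ is built from objects $S_j[-k]$ and one block shifted by $-k_a$. Say that a factor shifted by $-k$ has level $k$. Suppose a factor is followed by one of lower level. They are not both blocks, and the connecting map lies in a $\Hom^d$ with $d\le0$. So either it vanishes and we may swap the two factors, or it is an isomorphism of small objects and we may cancel them. Neither move changes the equivalence class of the filtration, and eventually the levels are nondecreasing.

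Now represent the result as a twisted complex over the minimal model. All components of the differential have positive degree, so it is an object $X$ of $\cW$, and $H^k(X)$ consists of the factors of level $k$. At most one of these is a block, so $X$ is reduced.

(2) Filter each $H^k(X)$ by small simple objects and its core, apply $\Gamma$, and pass to a twisted complex as above. This does not change $N(H(X))$, and lowers $\ell$ by $\ell(\text{core})$. Since $|X|=2\ell(X)-(N(H(X)),\varpi)$, the claim follows.
\end{proof}

\section{Weighted complexes}

For $X,Y$ both in $\cD$ or both in $\Mod$, put
\[
M(X,Y)=R\Hom(S,Y)\otimes^{\bf L}_{\mathbb A}R\Hom(X,S).
\]
The cone of $M(X,Y)\to R\Hom(X,Y)$ is the complex of morphisms in the quotient by the small objects \cite{Dr}. We denote it by $O(X,Y)$ for $\cD$ and by $T(X,Y)$ for $\Mod$, and write $L(X,Y)$ for $R\Hom$ in $\Mod$. Cohomology groups are written $L^d$, $T^d$, and so on. Since $\Gamma$ preserves $M$, for $X,Y\in\cD$ we have a homotopy fiber product
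\begin{equation}\label{eq:square}
R\Hom(X,Y)=L(\Gamma X,\Gamma Y)\times_{T(\Gamma X,\Gamma Y)}O(X,Y).
\end{equation}
The bar resolution again gives a bound:
\begin{equation}\label{eq:lower}
\text{if $\Hom^{<p}(X,S)=0$ and $\Hom^{<p'}(S,Y)=0$, then }M^{<p+p'}(X,Y)=0.
\end{equation}

\begin{lem}
For $X,Y\in\Mod$, the spaces $L^d$ and $T^d$ are finite-dimensional. Moreover, $L^d=0$ for $d\gg0$ and $L^d\cong T^d$ for $d\ll0$.
\end{lem}

\begin{proof}
The last sentence follows from \eqref{eq:upper} and \eqref{eq:lower}. For the first, we may assume that $X$ and $Y$ are blocks, since every module is an iterated extension of shifted blocks. Then $L^d=0$ for $d>0$ and $L^d\cong T^d$ for $d\le0$, and by Lemma \ref{lem:hull} it suffices to consider $T^1(F_i,F_j)=M^2(F_i,F_j)$. As $M^2(F_i,\Gamma F_j^*)=0$, this is a quotient of $\Hom^1(F_i,F_j^*/F_j)$.
\end{proof}

We may thus define, for $n\gg0$,
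\[
\langle X,Y\rangle=(N(X),N(Y))-\sum_{d\ge-n}(-1)^d\dim L^d(X,Y)+\sum_{-n\le d\le0}(-1)^d\dim T^d(X,Y).
\]
Modifying $X$ or $Y$ by a small object changes the first two terms by opposite amounts. So $\langle X,Y\rangle$ depends only on $X$ and $Y$ modulo small objects. For a triangle $X_1\to X\to X_2$, the long exact sequences for $L$ and $T$ agree near degree $-n$, and hence
\begin{equation}\label{eq:rank}
\langle X_1,Y\rangle+\langle X_2,Y\rangle-\langle X,Y\rangle=\rank\bigl(T^0(X_1,Y)\to T^1(X_2,Y)\bigr).
\end{equation}

A {\em weighted} object is one with a finite filtration whose factors $X_a$ carry strictly decreasing real weights $w_a$. If $Y$ is another, with weights $w'_b$, then each of the complexes above is filtered, the piece corresponding to $(X_a,Y_b)$ having weight $w'_b-w_a$. The {\em height} of an element of degree $n$ and weight $w$ is $n+w$. The elements of height $>c$ span a subcomplex, denoted $T_{>c}$ in the case of $T$, which is respected by filtered maps.

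A filtered complex is {\em minimal} if its associated graded has zero differential. The differential then raises height by more than $1$. Every finitely filtered complex of vector spaces is the direct sum of a minimal one, unique up to isomorphism, and two-term complexes $x\mapsto dx$ in which $x$ and $dx$ have the same weight.

\begin{defn}
Let $X$, $Y$ be weighted modules and $0<c<1$. Take $T=T(X,Y)$ minimal, and put $\Lambda_c=\fib(L(X,Y)\to T/T_{>c})$ and $d_{ab}=\lfloor c+w_a-w'_b\rfloor$. Define
\[
\delta_c(X,Y)=\dim H^*(\Lambda_c)-\sum_{a,b}\langle X_a,Y_b[d_{ab}]\rangle,
\qquad
\delta(X,Y)=\frac\pi2\int_0^1\delta_c(X,Y)\sin(\pi c)\,dc.
\]
\end{defn}

The integer $d_{ab}$ is chosen so that the $(a,b)$ piece of $T/T_{>c}$ consists of the classes of degree $\le0$ in $T(X_a,Y_b[d_{ab}])$. With this shift, the $(a,b)$ piece of $\Lambda_c$ has finite-dimensional cohomology and Euler characteristic
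\begin{equation}\label{eq:euler}
(N(X_a),N(Y_b[d_{ab}]))-\langle X_a,Y_b[d_{ab}]\rangle.
\end{equation}
Note that $\delta_c$ is additive in direct sums and depends only on the equivalence classes of the filtrations. It is also unchanged if we apply an element of $B$ to both arguments.

\begin{lem}\label{lem:subadd}
Let $X'\to X\to X''$ be a triangle of weighted modules with the same weights, which modulo small objects is a triangle of filtered objects. Then $\delta_c(X,Y)\le\delta_c(X',Y)+\delta_c(X'',Y)$.
\end{lem}

\begin{proof}
We can model $T(X,Y)$ by a filtered extension $\tilde T$ of the minimal models for $X'$ and $X''$. The fiber $\tilde\Lambda$ of $L(X,Y)\to\tilde T/\tilde T_{>c}$ is an extension of the complexes $\Lambda_c$ for $X'$ and $X''$, so its cohomology is at most the sum of theirs. Now split off the two-term summands of $\tilde T$. They are contractible, so the map from $L$ to them is null-homotopic. Thus $\dim H^*(\tilde\Lambda)=\dim H^*(\Lambda_c)+r$, where $r$ counts the summands with $x$ of height $\le c$ and $dx$ of height $>c$. This $r$ is the total rank of the connecting maps $T^0(X'_a,Y_b[d_{ab}])\to T^1(X''_a,Y_b[d_{ab}])$. By \eqref{eq:rank}, it is also the amount by which the sum in $\delta_c$ drops.
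\end{proof}

\begin{lem}\label{lem:eval}
Suppose $X$ has a single weight, and let $Y^{(d)}$ be the subquotient of $Y$ made of the factors with $d_{1b}=d$. If $X$ and every $Y^{(d)}[d]$ have cohomology only in degrees $0,1,2$, then
\[
\delta_c(X,Y)\ge-\Bigl(N(X),\sum_d(-1)^dN(Y^{(d)})\Bigr).
\]
\end{lem}

\begin{proof}
Filter $\Lambda_c$ by $d$. After shifting by $d$, the $d$-th piece is an extension of $M(X,Y^{(d)}[d])$ and a complex in degrees $\ge1$. It is also an extension of $L(X,Y^{(d)}[d])$ and a complex in degrees $\le1$. By \eqref{eq:lower} and \eqref{eq:upper}, its cohomology lies in degrees $0,1,2$. The differentials of the spectral sequence raise this shifted degree by at least $2$, so the classes of degree $1$ survive. Thus $\dim H^*(\Lambda_c)$ is at least minus the sum of the numbers \eqref{eq:euler}.
\end{proof}

The weighted objects of interest in $\cD$ arise as follows. Suppose each $H^k(E)$ is filtered, with factors labelled by strictly increasing angles in $(-\pi/2,\pi/2]$. List all the factors as $A_a$, with degrees $k_a$, angles $\vartheta_a$ and cores $B_a$. We say that $E$ is {\em sliced} if
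\begin{equation}\label{eq:sliced}
\Hom(B_a,B_b)=\Hom^2(B_b,B_a)=0\qquad\text{whenever }\vartheta_a<\vartheta_b.
\end{equation}
We then give $A_a[-k_a]$ the weight $-k_a-\vartheta_a/\pi$. Put $\chi^\perp(X,Y)=\chi(X,Y)-(N(X),N(Y))$.

\begin{prop}\label{prop:upper}
If $E$ is sliced and exceptional, then
\[
1+\delta(\Gamma E,\Gamma E)\le\sum_{a,b}\cos(\vartheta_a-\vartheta_b)\,\chi^\perp(A_a,A_b).
\]
\end{prop}

\begin{proof}
Fix $c$, take $O=O(E,E)$ and $T$ minimal, and set
\[
U=\fib(O_{>c}\to T_{>c}),\qquad Q=\fib(R\Hom(E,E)\to O/O_{>c}).
\]
By \eqref{eq:square}, $Q$ is the fiber product of $\Lambda_c$ and $O_{>c}$ over $T_{>c}$. So there is a triangle $U\to Q\to\Lambda_c$, and the projection $U\to O_{>c}$ factors through $Q$.

The graded pieces can be computed using cores, and a class of degree $d$ from $B_a$ to $B_b$ has height $d+(\vartheta_a-\vartheta_b)/\pi$. By \eqref{eq:lower}, $O^d(B_a,B_b)=\Hom^d(B_a,B_b)$ for $d\le0$. So by \eqref{eq:sliced}, $O$ has no elements of negative height. Thus $O/O_{>c}$ has zero differential, and finite dimension $o$, say. The identity of $E$ is nonzero there, as an exceptional object is not small. Therefore $\dim H^*(Q)=o-1$.

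Replace $U$ by a minimal model. All its elements have height $>c$. In heights $\le c+1$, the associated graded of $U$ injects into that of $O_{>c}$. In heights $>c+1$, it is the cohomology of the fibers of $O\to T$ on the graded pieces, or equivalently of the fibers of $R\Hom(B_a,B_b)\to L(\Gamma B_a,\Gamma B_b)$. The latter complexes $L$ have no cohomology in positive degree, so by \eqref{eq:sliced} there is nothing of height $>2$.

Let $u_2=\dim U_{>c+1}$ and $u_1=\dim U-u_2$, and let $z$ be the dimension of the image of the cycles in $U/U_{>c+1}$. The differential of $U$ has rank at least $u_1-z$. Boundaries in $O_{>c}$ have height $>c+1$, so $H^*(U)\to H^*(Q)$ has rank at least $z$. Hence
\[
\dim H^*(\Lambda_c)\le(o-1)+\bigl(u_1+u_2-2(u_1-z)\bigr)-2z=o-u_1+u_2-1.
\]

Let $X=A_a[-k_a]$ and $Y=A_b[-k_b+d_{ab}]$. By the bounds on heights, the pair $(a,b)$ contributes
\[
\sum_{d\le0}(-1)^d\dim O^d(X,Y)+\sum_{d\ge1}(-1)^d\bigl(\dim O^d(X,Y)-\dim T^d(\Gamma X,\Gamma Y)\bigr)
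\]
to $o-u_1+u_2$. Since $O\to T$ and $R\Hom\to L$ have the same fiber, this equals $\chi^\perp(X,Y)+\langle\Gamma X,\Gamma Y\rangle$. We conclude that
\[
1+\delta_c(\Gamma E,\Gamma E)\le\sum_{a,b}(-1)^{\lfloor c+(\vartheta_b-\vartheta_a)/\pi\rfloor}\chi^\perp(A_a,A_b).
\]
Now integrate, using $\frac\pi2\int_0^1(-1)^{\lfloor c+x\rfloor}\sin(\pi c)\,dc=\cos(\pi x)$.
\end{proof}

\section{Splitting and positivity}

We turn to lower bounds on $\delta$. The key fact is that a framed complex which cannot be much simplified by self-extensions must nearly split.

\begin{lem}\label{lem:split}
Let $X\in\cW$ be reduced and $\epsilon\ge0$. Suppose that $|\tilde X^\red|\ge2(1-\epsilon)|X|$ for every framed extension $\tilde X$ of $X$ by itself. Then $X=X_1\oplus X'$, where $X_1$ is a direct sum of objects with $v=1$, and $v(X')\le12\,\#J\sqrt\epsilon\,|X|$.
\end{lem}

\begin{proof}
Put $s=|X|$, $H^k=H^k(X)$ and $l_k=\len H^k$. We use the spectral sequence
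\[
E_2^{p,n}=\bigoplus_k\Hom^p(H^k,H^{k+n})\Rightarrow\Hom^{p+n}(X,X)
\]
of \cite{Ve}. Its only differential goes from $p=0$ to $p=2$, and up to signs is the commutator with the class $e\in E_2^{2,-1}$ that glues the cohomology of $X$. We also use the elementary fact (cf.\ \cite{Fl}) that a linear space of $a\times b$ matrices of rank at most $r$ has dimension at most $r(a+b)$. Our aim is to lift most endomorphisms of $V(H^k)$, first to $H^k$ and then to $X$.

\smallskip
{\em Lifting to $H^k$.} Write $A=H^k$, and identify $\mathfrak g=\prod_j\End V_j(A)$ with its dual by the trace. Let $\xi\in\mathfrak g$ annihilate the image of $\End(A)$. We claim that $A$ has a self-extension whose core has at least $\rank\xi$ small factors.

The functor $\Hom(\,\cdot\,,F_j^*)$ is unaffected by small subobjects and quotients, so $\Hom(A,F_j^*)=V_j(A)^*$. Putting $A^*=\bigoplus_jV_j(A)\otimes F_j^*$, we get $\Hom(A,A^*)=\mathfrak g$. The map $A\to A^*$ corresponding to $1\in\mathfrak g$ has small fiber $U$, and
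\[
\End(A)\to\mathfrak g\to\Hom^1(A,U)
\]
is exact. By duality, $\xi$ is represented by a map $U\to A[1]$. This extends to $\eta:A\to A[1]$, because $\Hom^2(A^*,A)=0$. Indeed, $\Hom^2(A^*,F_j)=0$ always, and $\Hom^2(A^*,S_j)=\Hom(S_j,A^*)^*=0$.

If $a\in\mathfrak g$ satisfies $a\circ\eta=0$, then $\tr(\xi a)=0$. So any $b\in V_j(A)^*$ with $b\circ\eta=0$ vanishes on the image of $\xi$. If $B'$ is the core of the extension defined by $\eta$, we therefore have
\[
2v(A)-\ell(B')=\sum_j\chi(B',F_j)\le\sum_j\dim\Hom(B',F_j^*)\le2v(A)-\rank\xi,
\]
which proves the claim.

Let $r'_k$ be the largest rank of such a $\xi$. Classes in $E_2^{1,0}$ survive, so there is a framed self-extension of $X$ inducing any prescribed self-extensions of the $H^k$. By Lemma \ref{lem:model}(2) and the hypothesis, $\sum_kr'_k\le\epsilon s$. The image of $\End(H^k)$ in $\mathfrak g$ has codimension at most $2r'_kl_k$.

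\smallskip
{\em Lifting to $X$.} For $A,A'$ in the heart, let $K\subset A$ be the largest small subobject. As above, $\Hom^2(A/K,A')=0$. So $\Hom^2(A,A')=\Hom^2(K,A')$ is naturally dual to the space of maps $A'\to A$ with small image. Thus if $I^n\subset E_2^{0,n}$ consists of the maps with small image, then $E_2^{2,-n}=(I^n)^*$.

For $h\in E_2^{0,0}$ and $f\in I^1$, the value of $d_2h$ on $f$ is $\pm e(hf-fh)$. Let $\mathfrak z\subset I^1$ be the annihilator of $d_2(I^0)$. By naturality, $\mathfrak z$ consists of the $f\in I^1$ that commute with $e$. After changing the signs of some components if necessary, each $f\in\mathfrak z$ is thus induced by a null map $X\to X[1]$. The resulting extension has size $2s-2\len(\operatorname{im}f)$.

Let $r_k$ be the length of the image of the component $H^k\to H^{k+1}$ of a general $f\in\mathfrak z$. Then $\sum_kr_k\le\epsilon s$, and these components form a space of dimension at most $z_k=r_k(l_k+l_{k+1})$. For $h\in\End(H^k)$, it takes at most $z_{k-1}+z_k$ linear conditions to ensure that $d_2h$ annihilates $\mathfrak z$. When it does, $h$ can be corrected by an element of $I^0$ to a cycle, and so lifts to $\End(X)$ without changing its action on $V$.

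\smallskip
{\em Conclusion.} Let $\mathfrak r$ be the image of $\End(X)$ in $\prod_{k,j}\End V_j(H^k)$. We have shown that $\mathfrak r$ meets $\prod_j\End V_j(H^k)$ in codimension at most $d_k=2r'_kl_k+z_{k-1}+z_k$. As $\sum_kl_k\le2s$, the Cauchy--Schwarz inequality gives $\sum_k\sqrt{d_k}\le6\sqrt\epsilon\,s$.

Write $X=X_1\oplus X'$, where $X_1$ is as in the statement and $X'$ has no summand with $v=1$. Let $W=V_j(H^k(X'))$, of dimension $w$. Then $\mathfrak r\cap\End W$ is a possibly nonunital subalgebra of $\End W$ of codimension at most $d_k$. It has no idempotent of rank one, since that would lift to $\End(X')$.

Such a subalgebra has codimension at least $w^2/4$. This is clear if $w\le1$, and follows from block triangularity if all composition factors of $W$ have dimension at most $w/2$. A larger composition factor would have multiplicity one, so Burnside's theorem and lifting of idempotents would produce an idempotent of rank one. Hence $w\le2\sqrt{d_k}$, and we sum over $j$ and $k$.
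\end{proof}

Fix a weighted module $Y$. If we assign decreasing weights to cohomological degrees, then each $X\in\cW$ is weighted by its truncations, and we put $\delta(X)=\delta(\Gamma X,Y)$. We will use two kinds of assignment.
\begin{itemize}
\item[(i)] The degrees $1,\dots,n$ have arbitrary decreasing weights, and we allow only those $X$ whose cohomology in other degrees is small.
\item[(ii)] The degree $k$ has weight $w-k$, for a fixed real $w$, and all $X$ are allowed. In this case $\delta(X[1])=\delta(X)$.
\end{itemize}
In both cases $\delta(X^\red)=\delta(X)$, and there is a constant $C_0$ with $\delta(X)\ge-C_0v(X)$ for reduced $X$. Moreover, $\delta$ is subadditive in framed extensions. Indeed, modulo small objects their long exact sequences break into short ones, so Lemma \ref{lem:subadd} applies.

\begin{cor}\label{cor:ratio}
In either case, suppose $\delta$ takes a negative value, and let $\kappa<0$ be the infimum of $\delta(X)/|X|$ over nonzero reduced $X$. Then $\kappa$ is also the infimum over objects with $v=1$. Any reduced object attaining $\kappa$ is a direct sum of objects with $v=1$ attaining $\kappa$.
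\end{cor}

\begin{proof}
Note that $\kappa\ge-2C_0$. Let $X$ be reduced with $\delta(X)\le(1-\epsilon)\kappa|X|$. For a framed self-extension,
\[
\kappa|\tilde X^\red|\le\delta(\tilde X)\le2(1-\epsilon)\kappa|X|,
\]
so Lemma \ref{lem:split} applies. It gives $\delta(X_1)\le(\kappa+O(\sqrt\epsilon))|X|$, and letting $\epsilon\to0$ proves the first claim. If $\epsilon=0$, then every nonzero summand of $X$ attains $\kappa$. Since $v(X')=0$ implies $\delta(X')\ge0$, we get $X'=0$.
\end{proof}

\begin{prop}\label{prop:heart}
In case {\rm(ii)}, suppose $\delta$ takes a negative value. Then there are $X\in\cW$ and $\gamma\in B$ such that $\delta(X)<0$, $\gamma X$ lies in the heart, and $-N(\gamma X)$ is dominant.
\end{prop}

\begin{proof}
On objects with $v=1$, $\delta$ is a fixed positive combination of finitely many functions $\delta_c$, each bounded below and with bounded denominators. So it takes only finitely many negative values there. The objects with $v=1$ and $\delta(X)/|X|\le\kappa/2$ have bounded size, and it follows that $\kappa$ is attained.

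Choose $j$ so that the class $\cM$ of objects attaining $\kappa$ with $v=v_j=1$ is nonempty. Members of $\cM$ are indecomposable of bounded size. An object with a gap in its cohomology splits, as $\Hom^{\ge3}$ vanishes on the heart. So the cohomology of each member lies in at most $n_0$ consecutive degrees, for some $n_0$.

If $\tilde X$ is a framed extension of $X',X''\in\cM$, then
\[
\kappa|\tilde X^\red|\le\delta(\tilde X)\le\kappa(|X'|+|X''|)\le\kappa|\tilde X|\le\kappa|\tilde X^\red|.
\]
So $\tilde X$ is reduced and attains $\kappa$, and is thus a direct sum of two members of $\cM$.

Let $n_1$ be the number of positive roots, and let $B_0\subset B$ consist of the words of length at most $n_0n_1$ in the $R_i^{\pm1}$. Choose $X\in\cM$ minimizing $\sum_{\gamma\in B_0}\ell(\gamma X)$. Then for $\gamma\in B_0$, every null map $\gamma X\to\gamma X[n]$ vanishes on cohomology. Otherwise, the sum would be strictly subadditive on the corresponding framed extension, and one of its two summands would contradict minimality.

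The remainder is the finite type argument of \cite[Lem.~12.18]{R} and \cite{BDL,HW}. Shift $X$ so that $F_j$ occurs in degree $0$, and let $a\le0\le b$ be the extreme degrees of its cohomology. If $S_i\subset H^a$, then $\Hom(H^b,S_i)=0$, since otherwise $X\to S_i[-b]\to X[a-b]$ would be null and nonzero on cohomology. Thus $\Hom^d(S_i,X)=0$ unless $a\le d\le b+1$. As $\Hom(S_i,H^a)\otimes S_i\to H^a$ is injective, the cohomology of $R_iX$ again lies in $[a,b]$.

Suppose $a<0$, so that $H^a$ is small, and repeat this step as long as $H^a\ne0$. The resulting word is reduced. If not, the braid relations would let us write the current object as $R_iX'$, where $X'$ is the image of $X$ under a positive word. Positive words preserve $\cW^{\ge a}$, so $\Hom^a(S_i,R_iX')=\Hom^{a-1}(S_i,X')=0$, contrary to the choice of $i$. Hence $H^a$ disappears after at most $n_1$ steps. Continuing, and then arguing dually with the $R_i^{-1}$ for $b>0$, we move $X$ into the heart in at most $(n_0-1)n_1$ steps.

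Finally, if $\chi(S_i,X)>0$, then $S_i$ is a subobject or a quotient of $X$, but not both. So one of $R_i^{\pm1}X$ is again in the heart. At most $n_1$ such steps make $-N$ dominant.
\end{proof}

Now let $E\in\cD$ be sliced, with $H=H(E)$. For an angle $\psi$, the factors with $\vartheta_a<\psi$ form a subobject of $H$. Let $H_\psi^-$ and $H_\psi^+$ be the smallest and largest subobjects that agree with it modulo small objects, and define
\[
N_\vartheta(E)=\frac12\int_{-\pi/2}^{\pi/2}\sin(\vartheta-\psi)\bigl(N(H)-2N(H_\psi^\pm)\bigr)\,d\psi,
\]
where we use $H^-_\psi$ for $\psi<\vartheta$ and $H^+_\psi$ for $\psi>\vartheta$. For $\gamma\in B$, the object $\gamma E$ agrees with $E$ modulo small objects. Lifting the filtrations makes it a sliced object with the same cores and angles, so $N_\vartheta(\gamma E)$ is defined too.

\begin{thm}\label{thm:ineq}
Let $E$ be sliced and exceptional. If $N_{\vartheta_a}(\gamma E)\ge0$ for all $a$ and all $\gamma\in B$, then
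\[
\sum_{a,b}\cos(\vartheta_a-\vartheta_b)\,\chi^\perp(A_a,A_b)\ge1.
\]
\end{thm}

\begin{proof}
By Proposition \ref{prop:upper}, it suffices to show $\delta(\Gamma E,\Gamma E)\ge0$. Suppose not, and take $Y=\Gamma E$. Lemma \ref{lem:model} realizes $\Gamma E$ by a framed complex with the $a$-th factor in degree $a$. So $\delta$ takes a negative value in case (i), and by Corollary \ref{cor:ratio} it does so on an object with $v=1$.

This object has a single weight $-k_a-\vartheta/\pi$, where $\vartheta=\vartheta_a$. Lemma \ref{lem:model} realizes the same weighted module by a framed complex whose only non-small cohomology is in degree $k_a$. So $\delta$ takes a negative value in case (ii), with $w=-\vartheta/\pi$. Proposition \ref{prop:heart} now gives $\gamma\in B$ and $A$ in the heart of $\cW$, with $-N(A)$ dominant and $\delta(\Gamma A,\Gamma\gamma E)<0$.

We apply Lemma \ref{lem:eval}, with $H=H(\gamma E)$ and $d_{1b}=k_b+\lfloor c+(\vartheta_b-\vartheta)/\pi\rfloor$, ignoring finitely many $c$. First suppose that $\psi=\vartheta-\pi c$ exceeds $-\pi/2$, and lift the filtration so that it passes through $H_\psi^-$. Then $Y^{(d)}[d]$ is the image under $\Gamma$ of an extension of summands of $H/H_\psi^-$ and $H_\psi^-[-1]$. As $H_\psi^-$ has no small quotients, the lemma applies, and gives
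\[
\delta_c\ge-\bigl(N(A),N(H)-2N(H_\psi^-)\bigr).
\]
Otherwise put $\psi=\vartheta+\pi-\pi c$, and use $H_\psi^+$. The pieces are now summands of $(H/H_\psi^+)[1]$ and $H_\psi^+$. As $H/H_\psi^+$ has no small subobjects, we get
\[
\delta_c\ge\bigl(N(A),N(H)-2N(H_\psi^+)\bigr).
\]
Integrating, $\delta(\Gamma A,\Gamma\gamma E)\ge(-N(A),N_\vartheta(\gamma E))\ge0$, a contradiction.
\end{proof}

\section{Exceptional objects}

From now on, $X=X_{\rho;q;C}$ is one of the surfaces of \cite{R}, or the noncommutative plane from which it is blown up. A $1$-dimensional sheaf is {\em irreducible} if all its nonzero subsheaves have the same Chern class. A {\em $-2$-sheaf} is an irreducible sheaf disjoint from $C$ with $c_1^2=-2$, and its Chern class is called a {\em $-2$-curve}. A {\em $-1$-sheaf} is an irreducible sheaf with $c_1^2=-1$ and $c_1\cdot C=1$. By a reflection functor of $X$ we mean $R_S$ for a $-2$-sheaf $S$. We need the following results of \cite{R}.
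\begin{itemize}
\item[(a)] (\S\S9--10) The category $\coh X$ is noetherian, and its Ext groups are finite-dimensional and vanish above degree $2$. It has an autoequivalence $\theta$ such that $\theta[2]$ is a Serre functor, and a natural transformation $\theta\to\mathrm{id}$ which is invertible on sheaves disjoint from $C$. For sheaves of rank $0$, $\chi(A,A')=-c_1(A)\cdot c_1(A')$, and a $0$-dimensional sheaf has $\chi(A)>0$.
\item[(b)] (Lems.~12.12--12.16) Let $E\in D^b\coh X$ be exceptional. If $E|_C^{\bf L}$ is the structure sheaf of a point, then $H(E)$ is an iterated extension of $-2$-sheaves and one $-1$-sheaf, which occurs in degree $0$. If $E|^{\bf L}_C$ is a line bundle and $X$ has no $-2$-curves, then $E$ is a line bundle.
\item[(c)] (\S\S9, 12) If $q$ has infinite order, each $-2$-curve is the class of a unique $-2$-sheaf, which is a simple object of $\coh X$. If $q$ has finite order, $\coh X$ is the category of coherent modules over a coherent algebra on a commutative rational surface $\Sigma$. This algebra is Azumaya away from an anticanonical curve $C'$, the image of $C$.
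\end{itemize}

Fix an exceptional $E$ that restricts to a point. Modulo $0$-dimensional sheaves, irreducible sheaves are simple. So the class $e$ of the $-1$-sheaf and the number $c_\alpha(E)$ of factors of each class $\alpha$ are well defined, and
\[
c_1(H(E))=e+\sum_\alpha c_\alpha(E)\,\alpha.
\]
A reflection functor in a sheaf of class $\alpha$ changes only $c_\alpha$. There are no maps between irreducible sheaves with different Chern classes. Hence $e\cdot\alpha\ge0$ and $\alpha\cdot\beta\ge0$ for distinct $-2$-curves, with equality only if the sheaves are orthogonal.

\begin{prop}\label{prop:local}
Let $I$ be a finite set of $-2$-curves with negative definite intersection matrix, and let $G_I$ be the group generated by the reflection functors in sheaves of these classes. For $\gamma\in G_I$, write $c_1(H(\gamma E))=P+N_\gamma$, with $N_\gamma\in\Q I$ and $P$ orthogonal to $I$. If every $N_\gamma$ has nonnegative coefficients, then $P^2\le-1$.
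\end{prop}

If $q$ has infinite order, this is immediate from Theorem \ref{thm:ineq}. Take the $S_j$ to be the $-2$-sheaves with classes in $I$, and give every cohomology sheaf the angle $\pi/2$. Then $N_{\pi/2}(\gamma E)=N_\gamma$, and the sum in the theorem is $-P^2$. So suppose $q$ has finite order.

\subsection{The case of finite order}

An Azumaya algebra on a curve over $\Bbbk$ is split, and a splitting lifts to all thickenings because curves have no $H^2$. Thus sheaves on $X$ supported on a given complete curve in $\Sigma\setminus C'$ can be identified with sheaves on $\Sigma$, with the same Ext groups. A $-2$-sheaf becomes a rank one torsion-free sheaf on an integral curve of self-intersection $-2$ and canonical degree $0$. In other words, it is a line bundle on a $-2$-curve of $\Sigma$.

In particular, $I$ gives a Dynkin configuration $\Delta\subset\Sigma$. We may contract $\Delta$, and the splitting algebraizes over the completed local rings of the singular points. Let $\cP\subset D^b\coh X$ be the tilt of $\coh X$ in which the sheaves on $\Delta$ without global sections (under our identification) are shifted by $[1]$. Near $\Delta$, this is the category of perverse coherent sheaves of \cite[\S3]{VdB}.

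By loc.\ cit., the objects of $\cP$ supported on $\Delta$ form a Serre subcategory of finite length, and each object of $\cP$ has a largest such subobject. The simple objects of the subcategory are the $\sO_\alpha(-1)[1]$, $\alpha\in I$, and the structure sheaves of the fundamental cycles of the components. They are spherical, and form a system of affine simple roots on each component, with null root the class of a point. We call them the {\em vertices}. Since $\theta$ preserves $\cP$, Serre duality shows that $\Hom^{>2}$ vanishes on $\cP$.

The reflections in all vertices lie in $G_I$. Indeed, a fundamental cycle is built from a single curve by steps $D\mapsto D+\alpha$ with $D\cdot\alpha=1$. At each step $\Hom^*(\sO_\alpha(-1),\sO_D)=\Bbbk[-1]$, and so $\sO_{D+\alpha}=R^{-1}_{\sO_\alpha(-1)}\sO_D$.

In this subsection, $H=H(E')$ denotes the total cohomology of an object $E'$ with respect to $\cP$, and $K\subset H$ is its largest subobject supported on $\Delta$. For a real linear functional $f$ on classes of rank $0$, put
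\[
m(E',f)=\max_{K'\subset K}\bigl(f(H)-2f(K')\bigr).
\]
This is the support function of a polytope. Write $s_S$ for the reflection induced by $R_S$ on classes.

\begin{lem}\label{lem:wall}
Let $S$ be a vertex. If $f(S)\le0$, then $m(R_S^{-1}E',f\circ s_S)=m(E',f)$. If $f(S)\ge0$, the same holds with $R_S$ in place of $R_S^{-1}$.
\end{lem}

\begin{proof}
The second claim follows from the first, applied to $R_SE'$. Let $S^\perp\subset\cP$ consist of the objects with no subobject $S$. The tilted heart $\cP'=\langle S^\perp,S[-1]\rangle$ is carried into, hence onto, $\cP$ by $R_S^{-1}$. So we must compare $m$ computed in $\cP$ and in $\cP'$.

Let $H_S\subset H$ be the largest subobject that is a sum of copies of $S$. The total cohomology $H'$ in $\cP'$ has subobject $H/H_S$ and quotient $H_S[-1]$. As $f(S[-1])\ge0$, the maximum for $H'$ is attained at a subobject $K''$ of $H/H_S$ lying in $S^\perp$. These are precisely the $K'/H_S$ for subobjects $K'\subset H$ in $\cP$ with $H/K'\in S^\perp$. As $f(S)\le0$, the maximum for $H$ is attained at such a $K'$. Finally, $[H']-2[K'']=[H]-2[K']$.
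\end{proof}

For $D\in\C I$, put $\|D\|^2=-D\cdot\bar D$.

\begin{cor}\label{cor:pos}
Under the hypothesis of Proposition \ref{prop:local}, $m(\gamma E,D\cdot c_1)\ge0$ for all real $D\in\mathbb RI$ and $\gamma\in G_I$. Moreover, $c_1(H/K)$ takes only finitely many values on the objects $\gamma E$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:wall}, we may reflect until $D\cdot\alpha\ge0$ for all $\alpha\in I$. Take $K'$ to be the part of $H$ in cohomological degree $-1$. Then $[H]-2[K']$ is the class of the sum of the ordinary cohomology sheaves, so $m\ge D\cdot N_\gamma\ge0$.

Applied to the object $H/K$, the same argument gives $D\cdot c_1(H/K)\ge-C_1\|D\|$. Here $C_1$ depends only on $e$ and the $c_\alpha$ with $\alpha\notin I$. Since $c_1(H/K)$ is fixed modulo $\Z I$, the second claim follows.
\end{proof}

Let $\Omega$ be the set of functionals $Z=\chi+D\cdot c_1$, with $D\in\C I$, such that $\Re Z\ge0$ on all vertices. Thus $\Re D$ ranges over a compact alcove, while $\Im D$ is arbitrary. Define the {\em mass}
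\[
\fm(E',Z)=\frac12\int_{-\pi/2}^{\pi/2}m\bigl(E',\Im(e^{-i\psi}Z)\bigr)\,d\psi=\Im Z(H/K)+\fm(K,Z).
\]
It is convex in $Z$. By convexity of $m$ and Corollary \ref{cor:pos}, $\fm(\gamma E,Z)\ge m(\gamma E,\Im Z)\ge0$. In the interior of $\Omega$, $Z$ is a stability function for objects supported on $\Delta$, with Harder--Narasimhan factors ordered by increasing argument. There $\fm(K,Z)=\sum|Z(A)|$, summed over the stable factors $A$ of $K$.

\begin{lem}
For each $\epsilon>0$, the function $\fm(\gamma E,Z)+\epsilon\|\Im D\|^2$ attains its minimum on $G_I\times\Omega$.
\end{lem}

\begin{proof}
Take a minimizing sequence $(\gamma_n,Z_n)$. We may assume that the $Z_n$ are interior, that they converge to some $Z$, and that $c_1(H/K)$ is constant. Write $K_n$ for the corresponding subobjects $K$.

A stable object has $\chi(A,A)\le2$, so only finitely many Chern classes occur. Hence the possible values of $|Z(A)|$ form a closed discrete set. Moreover $|(Z-Z_n)(A)|\le\eta_n|Z(A)|$ whenever $Z(A)\ne0$, for some $\eta_n\to0$.

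Fix $n$, and consider the convex function $g(t)=\fm(K_n,(1-t)Z_n+tZ)$. Along some sequence $t\to1^-$, the classes of the stable factors $A$ are constant. Then $g(1)=\sum|Z(A)|$, and the left derivative of $g$ at $1$ is at most $\eta_ng(1)$, since factors with $Z(A)=0$ contribute negatively. So $g(0)\ge(1-\eta_n)g(1)$, and $(\gamma_n,Z)$ is also a minimizing sequence. Its values lie in a closed discrete set, so the infimum is attained.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Fix $\epsilon$ and a minimum, and replace $E$ by the corresponding $\gamma E$. The vertices with $\Re Z=0$ form a diagram $J_0$ of finite type. For such a vertex, $\Im(e^{-i\psi}Z(S))$ has constant sign, so by Lemma \ref{lem:wall} we can reflect in it and remain at a minimum. We may thus assume $\Im Z\ge0$ on $J_0$. Let $J\subset J_0$ consist of the vertices with $Z=0$. We will apply Theorem \ref{thm:ineq} to $\cP$ and $J$.

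On objects supported on $\Delta$, modulo small objects, $Z$ is a stability function with arguments in $(-\pi/2,\pi/2]$. Filter each $H^k$ by lifting the Harder--Narasimhan filtration of its part of $K$, with the arguments as angles. Give the remaining quotient the angle $\pi/2$, merging it with the previous factor if that has the same angle. Since $H/K$ has no subobjects supported on $\Delta$, the first vanishing in \eqref{eq:sliced} holds, and the second is Serre dual to it. So $E$ is sliced. By Lemma \ref{lem:wall}, $(\gamma E,Z)$ is a minimum for every $\gamma\in B$.

Let $Z'=D'\cdot c_1$, with $D'\in\C I$ and $\Re Z'\ge0$ on $J$. We claim that our function has nonnegative derivative at $(\gamma E,Z)$ in the direction $Z'$. For small $t>0$, the functional $Z+tZ'$ may leave $\Omega$. We return it there by reflecting successively in vertices where the real part is negative, in a sequence independent of $t$. These vertices correspond to positive roots of $J_0$ on which $\Re Z'<0$. Such roots are not supported on $J$, so have $\Im Z>0$.

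Lemma \ref{lem:wall}, with $R_S$, therefore applies at each step for all $\psi$ outside an interval of length $O(t)$. On that interval, the old and new integrands differ by $O(t)$, as they agree at $t=0$. So the reflections change the mass by $O(t^2)$. They preserve $\|\Im D\|$, and the claim follows.

For all but finitely many $\psi$, the subobjects attaining $m(\gamma E,\Im(e^{-i\psi}Z))$ are those between $H_\psi^-$ and $H_\psi^+$. Take $Z'=e^{i\vartheta_a}(\lambda,N(\,\cdot\,))$, with $\lambda$ a dominant weight for $J$. The derivative of the mass is then $(\lambda,N_{\vartheta_a}(\gamma E))$. That of $\|\Im D\|^2$ is zero, because $\Im Z$ vanishes on $J$. So $N_{\vartheta_a}(\gamma E)\ge0$, and Theorem \ref{thm:ineq} gives
\[
-G\cdot\bar G\ge1,
\]
where $G$ is the projection of $\sum_ae^{-i\vartheta_a}c_1(A_a)$ orthogonal to $J$. Write $G=-iP+G'$, with $G'\in\C I$.

If instead $D'$ is orthogonal to $J$, then both $\pm Z'$ are allowed, and the derivative of the mass is $\Re(D'\cdot G')$. Hence $\|G'\|\le2\epsilon\|\Im D\|$. Comparing our minimum with a fixed point at which $\Im D=0$ gives $\epsilon\|\Im D\|^2\le C_2$, with $C_2$ independent of $\epsilon$. Therefore
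\[
-P^2=-G\cdot\bar G-\|G'\|^2\ge1-4\epsilon C_2,
\]
and we let $\epsilon\to0$.
\end{proof}

\subsection{Zariski decomposition}

We return to general $q$ and to ordinary cohomology sheaves.

\begin{thm}\label{thm:exc}
Let $E\in D^b\coh X_{\rho;q;C}$ be an exceptional object such that $E|_C^{\bf L}$ is the structure sheaf of a point. Then some product of reflection functors and their inverses takes $E$ to a $-1$-sheaf.
\end{thm}

\begin{proof}
Let $I_0$ be the finite set of $-2$-curves with $c_\alpha(E)\ne0$. We only reflect in these, so $c(E)$ remains a vector in $\Z^{I_0}$. Following Bauer \cite{Ba}, consider the real vectors $x$ with
\[
0\le x\le c(E),\qquad(e+x)\cdot\alpha\ge0\quad\text{for all }\alpha\in I_0.
\]
They form a compact set containing $0$. It is closed under coordinatewise maxima, since distinct curves meet nonnegatively. Let $p(E)$ be its largest element, and put $P=e+p$ and $I=\{\alpha:p_\alpha<c_\alpha\}$.

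Maximality gives $P\cdot\alpha=0$ for $\alpha\in I$. It also shows that $I$ is negative definite. Otherwise, Perron--Frobenius would give a nonzero $x\ge0$ supported on $I$ with $x\cdot\alpha\ge0$ for all $\alpha$, and we could add a small multiple of $x$ to $p$. In particular, $p$ is rational, with denominator bounded in terms of $I_0$. We may thus replace $E$ by an object in its orbit that minimizes $\sum_\alpha p_\alpha$.

Let $\gamma\in G_I$ and $p'=p(\gamma E)$. Outside $I$, we have $p'\le c(\gamma E)=c(E)=p$. For $\alpha\in I$ we have $(p-p')\cdot\alpha\le0$, and so the part of $p-p'$ supported on $I$ also meets each $\alpha\in I$ nonpositively. The inverse of a Cartan matrix has nonnegative entries, so $p'\le p$ on $I$ as well. By minimality, $p'=p$, and in particular $c(\gamma E)\ge p$.

Proposition \ref{prop:local} now gives $P^2\le-1$. But $P^2=-1+e\cdot p+p\cdot P$, and the last two terms are nonnegative. So $e\cdot\alpha=0$ whenever $p_\alpha>0$. If $p_\alpha=0<c_\alpha$, then $0=P\cdot\alpha=e\cdot\alpha+p\cdot\alpha$ is a sum of nonnegative terms, so again $e\cdot\alpha=0$. The $-1$-sheaf in (b) is thus orthogonal to all the $-2$-sheaves that occur. It is therefore a direct summand of $E$, and so equals $E$.
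\end{proof}

\section{Derived equivalences}

Write $X_m$ for our surface and $\alpha:X_m\to X_{m-1}$ for the last blowup, with exceptional class $e_m$; the chain ends with the plane $X_{-1}$. We need two more results of \cite{R}.
\begin{itemize}
\item[(d)] (\S\S10--11) Any $-1$-sheaf is taken to $\sO_{e_m}(-1)$ by a Morita equivalence with a surface in the family. The functor $L\alpha^*$ is fully faithful and respects restriction to $C$, and $\sO_{e_m}(-1)$ generates the kernel of $R\alpha_*$. The functor $\theta^{-1}$ is ample on $X_{-1}$, and relatively ample for $\alpha$.
\item[(e)] (Lem.~12.11 and the following paragraph) A derived equivalence $\Phi$ between surfaces in the family preserves $m$, and restricts to a derived equivalence $\Phi_C$ of the anticanonical curves. After composing with a shift and, if $m=8$, with one of the $\SL_2(\Z)$ equivalences of \cite[Thm.~12.3]{R}, $\Phi_C$ takes point sheaves to point sheaves.
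\end{itemize}
In (e), if both surfaces are commutative and have several anticanonical curves, it is understood that the curve on the target is chosen to correspond to $C$ under $\Phi$. Call a derived equivalence {\em abelian} if it respects the standard $t$-structures. It then restricts to a Morita equivalence, and these are listed in \cite[Prop.~12.22]{R}.

\begin{thm}\label{thm:main}
For arbitrary parameters, every derived equivalence
\[
\Phi:D^b\coh X_{\rho;q;C}\to D^b\coh X_{\rho';q';C'}
\]
is a composition of a shift, reflection functors and their inverses, an abelian equivalence and, if $m=8$, one of the $\SL_2(\Z)$ equivalences.
\end{thm}

\begin{proof}
By (e), we may assume that $\Phi_C$ preserves point sheaves, and hence line bundles. We show by induction on $m$, following \cite[Thm.~12.20]{R}, that $\Phi$ becomes abelian after composing with reflection functors. Note that abelian equivalences conjugate reflection functors to reflection functors, and that $\Phi$ commutes with $\theta$.

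The plane has no $-2$-curves, so $\Phi(\sO_X)$ is a line bundle by (b). For any line bundle $\mathcal L$, an object $A$ is a sheaf if and only if $\Hom^d(\theta^n\mathcal L,A)=0$ for $d\ne0$ and $n\gg0$. So $\Phi$ is abelian.

For $m\ge0$, Theorem \ref{thm:exc} applies to $\Phi(\sO_{e_m}(-1))$. Together with (d), it lets us assume that $\Phi(\sO_{e_m}(-1))=\sO_{e_m}(-1)$. Then $\Phi$ induces an equivalence $\Phi_0$ of the blown down surfaces, with $R\alpha_*\Phi\cong\Phi_0R\alpha_*$ and with the same restriction to $C$.

Since the blowup takes place on $C$, the pullback of a $-2$-sheaf $S$ is a $-2$-sheaf. Its reflection functor fixes $\sO_{e_m}(-1)$ and induces $R_S$. By induction, we may thus assume $\Phi_0$ abelian. By relative ampleness, $A$ is a sheaf if and only if $R\alpha_*\theta^{-n}A$ is a sheaf for $n\gg0$. So $\Phi$ is abelian as well.
\end{proof}

\begin{rem}
The even Hirzebruch surfaces of \cite{R}, which are not blowups of a plane, are covered too. As in the last paragraph of the proof of \cite[Thm.~12.20]{R}, an equivalence between them extends to one-point blowups, fixing the exceptional sheaf. The only possible $-2$-curve on the blowup is pulled back, so after reflections we may assume that the extension is abelian. Every sheaf downstairs is an extension of objects $R\alpha_*A$ with $A$ a sheaf \cite[\S11]{R}. So the original equivalence and its inverse are both left exact, and hence exact.
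\end{rem}

\begin{cor}
If $m\ne8$, then any surface in the family that is derived equivalent to $X_{\rho;q;C}$ is Morita equivalent to it. If $m=8$, it is Morita equivalent to a surface in the $\SL_2(\Z)$-orbit of $X_{\rho;q;C}$.
\end{cor}

\begin{proof}
Shifts and reflection functors are autoequivalences.
\end{proof}

\end{document}
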